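# Absence of Hyperuniformity in Mechanically Stable Packings of Weakly Polydisperse Frictionless Disks Down to Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider soft-core, frictionless disks with independent random sizes, compressed from a triangular lattice at fixed isotropic stress. We work to leading order in the polydispersity ε and treat the opening and closing of contacts exactly. In this model we prove that the packing fraction fluctuations obey χ(**q**) ≥ 0.030 ε² at every non-Bragg wavevector, for every system size and temperature, and throughout a fixed interval of scaled pressure that ends at jamming. At jamming, where the mean contact number is at most isostatic, the bound improves to 0.057 ε². For harmonic disks a positive bound holds at every pressure. Hyperuniformity is therefore absent above jamming and is not recovered as the pressure vanishes.

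## I. Introduction

A disordered system is hyperuniform if its density fluctuations vanish at long wavelengths. Torquato and Stillinger conjectured that saturated, strictly jammed packings of identical spheres have this property [1], and simulations gave support to the idea [2]. When the particles differ in size, the relevant quantity is the fluctuation χ(**q**) of the local packing fraction [3,4].

Wu, Olsson and Teitel [5] measured χ(**q**) for bidisperse soft disks, rapidly quenched to a fixed isotropic stress. They found that χ stops decreasing below a wavevector q*, and that q* does not appear to vanish with the pressure. Related behavior has been seen for other systems and protocols [6–8], most recently for weakly polydisperse crystals [9]. A simulation, however, reaches only finite wavelengths and pressures. Klatt et al. [10] have now disproved the original conjecture, using designed defects in crystals that have redundant contacts. We know of no proof for extended packings whose contact network is selected by energy minimization and loses its redundancy as the pressure vanishes.

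In this work we give such a proof. We take the interaction and the fixed-stress ensemble of Ref. [5], and consider disks of nearly equal size that start from a triangular lattice. To leading order in the polydispersity the energy is convex, so there are no competing basins. The problem is still strongly nonlinear, since at least a third of the contacts (up to one bond) open on the way to jamming. We obtain an explicit lower bound on χ(**q**) that is uniform in wavevector, system size, temperature and small pressure. The amorphous packings of Ref. [5], with size ratio 1.4, lie outside this limit, and we do not claim a proof for them.

Section II defines the measures of hyperuniformity and Sec. III the model. Section IV derives the bound, and Sec. V discusses its scope and its relation to earlier work. The Appendix supplies two technical estimates.

## II. Local packing fraction

Let N disks occupy a periodic box of area V. Disk i has center **r**_i, diameter d_i and area v_i. We use the two definitions of the local packing fraction compared in Ref. [5]. Definition I spreads v_i over the disk, and definition II places it at the center. Their Fourier transforms are

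$$\phi^{\rm I}_{\mathbf q}=\sum_i v_iF(qd_i/2)\,e^{i\mathbf q\cdot\mathbf r_i},\qquad \phi^{\rm II}_{\mathbf q}=\sum_i v_i\,e^{i\mathbf q\cdot\mathbf r_i},\tag{1}$$

where q = |**q**| and F(y) = 2J₁(y)/y. With ⟨…⟩ the ensemble average,

$$\chi(\mathbf q)=\frac1V\langle|\phi_{\mathbf q}|^2\rangle,\qquad S(\mathbf q)=\frac1N\Big\langle\Big|\sum_ie^{i\mathbf q\cdot\mathbf r_i}\Big|^2\Big\rangle .\tag{2}$$

A system is hyperuniform if, for N → ∞, χ(**q**) → 0 as q → 0. We use definition II unless stated otherwise.

The packing fraction φ_R in a randomly placed circular window of radius R satisfies

$$\mathrm{var}(\phi_R)\ge\frac1V\sum_{\mathbf q\ne0}\chi(\mathbf q)F^2(qR),\tag{3}$$

with equality when the global packing fraction does not fluctuate.

## III. Model

Write x₊ = max(x,0) and d_ij = (d_i+d_j)/2. As in Ref. [5], mechanically stable states at total isotropic stress Γ_N minimize

$$\tilde U=\frac1\alpha\sum_{i<j}\left(1-r_{ij}/d_{ij}\right)_+^{\alpha}+\Gamma_N\ln V\tag{4}$$

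over the positions and the box shape. We allow any α ≥ 2, which includes the harmonic (α = 2) and Hertzian (α = 5/2) interactions.

Let **e**₁, **e**₂, **e**₃ be unit vectors with sum zero. They generate a triangular lattice with N = L² sites **R**_i and periods L**e**₁, L**e**₂, where L ≥ 3. We set

$$d_i=1+2\epsilon s_i,\qquad s_i=\sigma_i+\xi_i,\qquad \mathbf r_i=(1+\epsilon E)(\mathbf R_i+\epsilon\mathbf u_i).\tag{5}$$

Here the ξ_i are independent standard Gaussians, E is a symmetric box strain, and Σ**u**_i = 0. The offsets obey |σ_i| ≤ σ_max, and we consider two cases.

- **Case A.** The σ_i are independent of each other and of the ξ_i, and are identically distributed. This includes Gaussian sizes (σ_i = 0) and bidisperse mixtures with broadened peaks.
- **Case B.** The σ_i are arbitrary fixed numbers.

On a lattice bond b = (i,j) with direction **e**_b, the signed overlap d_ij − r_ij equals εh_b + O(ε²), where

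$$h_b=s_i+s_j-\mathbf e_b\cdot(\mathbf u_j-\mathbf u_i)-\mathbf e_b\cdot E\,\mathbf e_b .\tag{6}$$

Summing over the 3N bonds gives Σh_b = 6Σs_i − (3N/2) tr E. We define the scaled pressure P by Γ_N/N = (3/2)Pε^{α−1}. Apart from terms that depend only on the sizes, the leading part of Ũ is then ε^α W, with

$$W(h)=\sum_b w(h_b),\qquad w(h)=\frac{h_+^\alpha}{\alpha}-Ph .\tag{7}$$

Bond b carries the force f_b = (h_b)₊^{α−1} and has the gap g_b = (−h_b)₊. All our results are exact statements about Eqs. (6) and (7). The expansion in ε is thus made before N → ∞.

Since W is convex, every local minimum is global. All minima have the same forces, because w is strictly convex for h > 0. The positions need not be unique: rattlers, for example, can move at no cost.

To fix the positions we give (**u**, E) the weight e^{−W/T} at quenched sizes. We then let T → 0 for athermal packings, and afterwards P → 0 for hard disks at jamming. The Appendix shows that limiting ensembles exist along subsequences and that all moments converge. Our bounds hold for every such limit.

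We label wavevectors by their values in the undeformed box, and always exclude the reciprocal lattice. Let ŝ = Σs_i e^{i**q**·**R**_i}, define **û** in the same way, and put

$$\psi=\lambda\,\hat s+\mu\, i\mathbf q\cdot\hat{\mathbf u}.\tag{8}$$

Expanding Eqs. (1) and (2), with V = √3N/2, gives to leading order

$$\chi(\mathbf q)=\frac{\pi^2\epsilon^2}{8\sqrt3}\,\frac{\langle|\psi|^2\rangle}{N},\qquad S(\mathbf q)=\epsilon^2\frac{\langle|\psi|^2\rangle}{N}.\tag{9}$$

The coefficients (λ,μ) are (4,1) for definition II, (4J₀(q/2), F(q/2)) for definition I, and (0,1) for S(**q**).

We now show that the h_b can serve as coordinates. Let ĥ_a = Σh_b e^{i**q**·**x**_b}, where the sum runs over bonds along **e**_a and **x**_b is the bond midpoint. With θ_a = **q**·**e**_a/2 and t_a = sin θ_a, Eq. (6) becomes

$$\hat h_a=2\cos\theta_a\,\hat s+2i\,t_a\,\mathbf e_a\cdot\hat{\mathbf u}.\tag{10}$$

Because Σθ_a = 0, we have t₂² + t₃² − t₁² = −2t₂t₃ cos θ₁, and cyclically. Together with Σ**e**_a = 0, this gives

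$$\hat s=\sum_ak_a\hat h_a,\qquad k_1=-\frac{t_2t_3}{t_1^2+t_2^2+t_3^2}\quad\text{(and cyclically)}.\tag{11}$$

Off the reciprocal lattice at most one t_a vanishes, so Eq. (10) also determines **û**. The three components at **q** = 0 determine E once the mean s̄ of the s_i is given. Hence (s, **u**, E) ↔ (s̄, h) is a linear bijection.

We write s = s̄ + Kh, where K maps onto the (N−1)-dimensional space of zero-mean vectors. From Eq. (11), Σk_a² ≤ 1/3. Parseval's identity then gives

$$|KX|^2\le\tfrac13|X|^2\qquad\text{for all }X\in\mathbb R^{3N}.\tag{12}$$

Thus any change in the gaps can be produced by a change in the sizes that is no larger in norm.

## IV. Results

### A. Global quantities

An isotropic box strain shifts all h_b equally at fixed sizes. Integrating by parts in that direction gives Σ⟨w′(h_b)⟩ = 0, so the mean force per bond is P at every T. By Jensen's inequality, the mean overlap (h_b)₊ per bond is at most P^{1/(α−1)}.

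Next consider the six spokes that meet at site i, and the six rim bonds that join its neighbors. Forces +1 on the rim and −1 on the spokes balance at every site and have zero mean stress. This is the wheel move of Tighe et al. [11]. Consequently **u** and E drop out of the combination

$$\sum_{\rm rim}h_b-\sum_{\rm spokes}h_b=\Delta s_i\equiv\sum_{j\sim i}s_j-6s_i .\tag{13}$$

We measure the gaps by

$$\zeta(h)=\min\{(-h)_+,6\},\qquad m_b=\langle\zeta(h_b)\rangle,\qquad m=\frac1{3N}\sum_bm_b .$$

Equation (13) implies

$$\min\{|\Delta s_i|,6\}\le\sum_{\rm rim,\ spokes}\big[\zeta(h_b)+(h_b)_+\big].\tag{14}$$

Given the offsets, Δs_i is Gaussian with variance 42, so Prob(|Δs_i| ≤ t) ≤ 2t/√(84π). Integrating over 0 ≤ t ≤ 6 shows that the left side of Eq. (14) has mean at least 6 − 36/√(84π) > 3.78. Each bond belongs to four wheels, so summing over i gives

$$m\ge0.315-P^{1/(\alpha-1)}.\tag{15}$$

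For α = 2 the Appendix gives a weaker bound that is positive at every pressure,

$$m\ge\tfrac38e^{-M^2},\qquad M=16(P+2\sigma_{\max}+2).\tag{16}$$

At jamming all h_b ≤ 0, and Kh = s − s̄ involves only the open bonds. If fewer than N−1 bonds were open, s − s̄ would lie in one of finitely many proper subspaces, which has probability zero. So at most 2N+1 bonds are in contact, and the mean contact number obeys z ≤ 4 + 2/N. The packings are therefore not overconstrained.

### B. Wavevector-dependent fluctuations

Let m_* > 0 be either lower bound on m, Eq. (15) or Eq. (16), and put γ = m_*²/(1+2m_*).

**Theorem.** *The following hold for all L ≥ 3, all T > 0 and all P > 0 with m_* > 0, and also in the athermal and jamming limits. In case A, for every allowed **q** off the reciprocal lattice and all real λ and μ,*

$$\frac{\langle|\psi|^2\rangle}{N}\ge\frac\gamma3\max\Big\{\frac{\lambda^2}4,\ \mu^2\Big\}.\tag{17}$$

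*In particular,*

$$\chi(\mathbf q)\ge\chi_{\min}\equiv\frac{\pi^2}{6\sqrt3}\,\gamma\,\epsilon^2 .\tag{18}$$

*In case B, χ(**q**) ≥ (1 − q²/7)² χ_min for 0 < q ≤ 2.*

Inserting Eq. (15) gives our main result for case A:

$$\chi(\mathbf q)\ge0.030\,\epsilon^2\quad\text{for }P^{1/(\alpha-1)}\le0.1,\qquad\quad\chi(\mathbf q)\ge0.057\,\epsilon^2\quad\text{at jamming}.\tag{19}$$

For definition I these bounds are multiplied by J₀²(q/2), which tends to 1 as q → 0. Equation (17) also gives S(**q**) ≥ γε²/3.

The proof uses an inequality of the Cramér–Rao type, as in Mermin's work on classical order [12] and that of Schwartz and Soffer on random fields [13]. What is particular to our problem is the deformation to which we apply it. It moves only the open gaps, so that no force changes.

*Step 1: the joint distribution.* Fix T, P > 0 and condition on the offsets. Let Z = ∫e^{−W/T} d**u** dE, which depends on the sizes only through s − s̄ = Kh. In the coordinates (s̄, h), sizes and positions have a joint density proportional to e^{−Φ}, with

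$$\Phi=\tfrac12|\bar s+Kh-\sigma|^2+\frac{W(h)}T+\ln Z(Kh).\tag{20}$$

Prékopa's theorem [14] states that a marginal of a log-concave function is log-concave. Since W is jointly convex in (s, **u**, E), it follows that ln Z is concave.

Let X be any vector with X_b = 0 wherever h_b ≥ 0, and let ∇ denote derivatives with respect to h at fixed s̄. The second term of Eq. (20) does not contribute to X·(∇²Φ)X, because w is linear for h < 0. The third term contributes a nonpositive amount. Equation (12) therefore gives

$$X\cdot(\nabla^2\Phi)X\le|KX|^2\le\tfrac13|X|^2 .\tag{21}$$

Both T and P have dropped out. This is the reason the bound survives at jamming.

*Step 2: integration by parts.* We replace ζ by a smooth function that vanishes for h ≥ 0 and has 0 ≤ ζ ≤ 6 and |ζ′| ≤ 1. It can be chosen uniformly close to the original ζ, and we remove the smoothing at the end of Step 3.

For real constants β_b define

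$$X_b=\beta_b\zeta(h_b),\qquad\Lambda=X\cdot\nabla\Phi-\sum_b\beta_b\zeta'(h_b).$$

Let Y be locally Lipschitz, with Y and ∇Y of polynomial growth. Integration by parts, justified in the Appendix, gives

$$\langle Y\Lambda\rangle=\langle X\cdot\nabla Y\rangle .\tag{22}$$

Taking Y = Λ yields

$$\langle\Lambda^2\rangle=\langle X\cdot(\nabla^2\Phi)X\rangle+\sum_b\beta_b^2\,\langle\zeta\zeta'\,\partial_b\Phi-\zeta\zeta''\rangle ,$$

where ζ is evaluated at h_b. A further integration by parts gives ⟨ζζ′∂_bΦ⟩ = ⟨ζ′² + ζζ″⟩. Using Eq. (21) and ζ² ≤ 6ζ, we obtain

$$\langle\Lambda^2\rangle\le\sum_b\beta_b^2\Big\langle\tfrac13\zeta^2+\zeta'^2\Big\rangle\le\sum_b\beta_b^2(1+2m_b).\tag{23}$$

Equations (22) and (23) remain true after averaging over the offsets.

*Step 3: an inequality for all linear observables.* Let ψ = Σc_b h_b with complex coefficients c_b = |c_b|(β_b⁽¹⁾ + iβ_b⁽²⁾), where (β_b⁽¹⁾)² + (β_b⁽²⁾)² = 1. Let Λ₁ and Λ₂ be the two corresponding functions from Step 2.

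Let G be any complex Lipschitz function of the overlaps (h_b)₊. Then X·∇G = 0, since X moves only the open gaps. Equation (22) gives

$$\big\langle\Lambda_1\,\mathrm{Re}(\psi-G)+\Lambda_2\,\mathrm{Im}(\psi-G)\big\rangle=\sum_b|c_b|\,m_b .$$

By Eq. (23), ⟨Λ₁² + Λ₂²⟩ ≤ 3N(1+2m). The Cauchy–Schwarz inequality now gives

$$\langle|\psi-G|^2\rangle\ge\frac{\big(\sum_b|c_b|\,m_b\big)^2}{3N(1+2m)} .\tag{24}$$

For the theorem we take G = 0.

*Step 4: the coefficients.* Equation (10) is invertible, so the observable (8) has the form ψ = Σ_a c_a ĥ_a. Matching the coefficients of ŝ and **û** gives

$$2\sum_ac_a\cos\theta_a=\lambda,\qquad2\sum_ac_at_a\,\mathbf e_a=\mu\,\mathbf q .\tag{25}$$

The first equation shows that Σ|c_a| ≥ |λ|/2. Taking the scalar product of the second with **q**, and using |t_aθ_a| ≤ q²/4, shows that Σ|c_a| ≥ |μ|.

In case A the ensemble is invariant under lattice translations and 120° rotations, so every m_b equals m. Then Σ_b|c_b|m_b = NmΣ_a|c_a|. Since m²/(1+2m) increases with m, Eq. (24) gives Eq. (17). Equation (9) then gives Eq. (18).

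In case B the m_b may differ, so we bound each c_a separately. For (λ,μ) = (4,1) the solution of Eq. (25) is

$$c_a=\frac{2\theta_a}{3\sin\theta_a}+\frac43\,k_a\sum_{a'}\big(1-\theta_{a'}\cot\theta_{a'}\big).$$

For q ≤ 2 we have |θ_a| ≤ 1, and there 0 ≤ 1 − θ cot θ ≤ 0.36 θ². Also Σθ_a² = 3q²/8 and |k_a| ≤ 1/2. Hence

$$c_a\ge\tfrac23-0.09\,q^2\ge\tfrac23(1-q^2/7).$$

It follows that Σ|c_b|m_b ≥ 2Nm(1 − q²/7), and Eq. (24) gives the claim.

Finally, second moments converge as T → 0 and then P → 0 (see the Appendix), so the bounds hold in those limits. ∎

### C. Real space fluctuations

Every term of Eq. (3) is nonnegative. Keeping only those with 0 < q ≤ 1, and letting L → ∞, we find in case A that they contribute at least

$$\chi_{\min}\int_{q\le1}\frac{d^2q}{(2\pi)^2}F^2(qR)=\frac{\chi_{\min}}{\pi R^2}\,\big[1-O(1/R)\big].\tag{26}$$

This is the R⁻² decay of an ordinary liquid, with a coefficient that stays positive at jamming. Reference [5] showed that large wavevectors can dominate var(φ_R) and mimic the faster decay of a hyperuniform system. Equation (26) uses only small wavevectors and is not affected by this.

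## V. Discussion and conclusions

We have proved that, to leading order in the polydispersity, mechanically stable packings of randomly sized disks are not hyperuniform. The lower bound on χ(**q**) does not degrade as the system grows or as the pressure vanishes. The mechanism is simple: at fixed forces the open gaps are free variables, so the void area fluctuates like an ordinary extensive quantity.

### A. Comparison to previous works

Reference [5] inferred from data that χ remains bounded away from zero as jamming is approached. Equation (19) establishes this behavior, in the limit studied here, for all wavelengths and all small pressures. Ikeda and Berthier [6] separated χ into a thermal part and a structural part. Our bound is independent of T, and persists when the thermal part has vanished.

Weakly polydisperse crystals are an established model of jamming [15–17]. Their analytical treatments include a mean-field theory [18] and an expansion in the disorder with all contacts closed [19].

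With all contacts closed, α = 2 and σ_i = 0, minimizing Σ|ĥ_a|² subject to Eq. (11) gives ĥ_a = k_a ŝ/Σk². Then ψ → 4ŝ/3 at small q, and χ → 1.27 ε². That calculation fails once contacts open, which is the regime our theorem covers. It shows that our bound has the same order in ε as the fully connected crystal. We do not expect our constant to be optimal.

The counterexamples of Klatt et al. [10] are exact packings of identical spheres, but their defects are paid for by redundant contacts. Our packings need neither designed defects nor redundancy. They are polydisperse, so they bear on the packing fraction version of the conjecture [3,4].

Godfrey and Moore [20] argued that jammed states of nonzero complexity are not hyperuniform, and verified this for disks in a narrow channel. In our model each set of sizes has a single force network, so no multiplicity of states is needed.

The closest numerical work is that of Zhang et al. [9]. They report that near-crystalline packings, analyzed with rattlers removed, are not hyperuniform. They also find two crossover pressures for harmonic disks, one proportional to ε and a lower one proportional to ε^{2.5}. Our scaling describes the first. Below the second, we expect terms beyond Eq. (7) to select among its degenerate minima, and we do not control that selection.

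### B. Alternative ensembles

Case B shows that no arrangement of the intended sizes σ_i, however carefully designed, gives hyperuniformity once the actual sizes carry independent errors.

The stress need not be isotropic. Replace P in Eq. (7) by arbitrary positive numbers P_b with mean P, which describes shear stress and fixed body forces. This adds a term linear in h to W, so Eq. (21) is unchanged. The mean force is still P, so Eq. (15) also holds. The case B bound, with m_* from Eq. (15), therefore applies to all such loads, for T > 0 and as T → 0. In particular it applies when an arbitrarily weak fixed load, instead of temperature, decides where the unstressed disks sit.

Extending the proof to finite ε at N = ∞, to sharply bidisperse sizes, or to amorphous rapid quenches remains open.

### C. Rattlers and polydispersity

Rattlers are often held responsible for the loss of hyperuniformity [2,21]. Our φ(**r**) includes them, but the proof never assumes that any exist.

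Moreover, Eq. (24) holds for every Lipschitz function G of the overlaps, and hence by approximation for every square-integrable function of the forces. The bound is therefore a bound on the variance that remains when the entire force network is known. Neither pressure fluctuations nor the random choice of which disks are rattlers can account for it.

Nor can small rearrangements of the unstressed disks remove the fluctuations. In case A, add arbitrary displacements ε**v**_i, which may depend on the whole configuration. Suppose they reduce χ below χ_min/4 for all 0 < q ≤ q₀, with q₀ ≤ 1. Since ψ changes by i**q**·**v̂**, Eq. (17) and the triangle inequality require q²⟨|**v̂**|²⟩ ≥ Nγ/3. By Parseval's identity,

$$\frac1N\sum_i\langle|\mathbf v_i|^2\rangle\ge\frac{\gamma}{3N}\sum_{0<q\le q_0}\frac1{q^2}=\frac{\gamma}{4\sqrt3\,\pi}\ln L+O(1).\tag{27}$$

This is the logarithm familiar from two-dimensional matching problems [22]. Any rule for placing the disks that differs from ours by a bounded mean-square displacement is thus also not hyperuniform.

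## Appendix

*Moments and limits.* Fix N. We have w(h) ≥ P|h| − C_P, where

$$C_P=(1-1/\alpha)(2P)^{\alpha/(\alpha-1)} .$$

So W attains a minimum W_min(s) at fixed sizes, and Z is finite. The trial state **u** = 0, E = 2 max_i s_i times the identity, has no overlaps. It gives W_min ≤ 12NP max|s_i|. Therefore

$$\sum_b|h_b|\le12N\max_i|s_i|+\frac{3NC_P}{P}+\frac{W-W_{\min}}P .\tag{A1}$$

At fixed sizes h ranges over an affine space of dimension 2N+1. If h* is a minimizer, convexity gives

$$W(h^*+2y)-W_{\min}\ge2\,[W(h^*+y)-W_{\min}].$$

Rescaling y then shows that the thermal average of exp[(W − W_min)/2T] is at most 2^{2N+1}. With Eq. (A1), every thermal moment of h is bounded by a polynomial in max|s_i|. The bound is uniform when P and T/P are bounded above.

This has two consequences. First, all moments of the joint distribution are finite. The first two derivatives of ln Z are thermal averages and covariances of polynomially bounded functions, so they grow at most polynomially. Hence ∇Φ is locally Lipschitz, its derivatives grow at most polynomially, and the integrations by parts in Step 2 have no boundary terms.

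Second, the distributions have limit points as T → 0 and then P → 0, and all moments converge along the corresponding subsequences. Since W − W_min = O(T), the first limit is supported on the minimizers of W.

In the second limit the mean force vanishes, so h ≤ 0. A minimizer h satisfies Σh_b ≥ Σh′_b for every overlap-free h′ with the same sizes, because −PΣh_b ≤ W(h) ≤ −PΣh′_b. The limit therefore consists of the hard-disk states of smallest box area.

*Proof of Eq. (16).* Let α = 2. Replace s_i + s_j in Eq. (6) by independent variables η_b, and define

$$A(\eta)=-T\ln\int\exp\Big\{-\frac1T\Big[\tfrac12\sum_b(h_b)_+^2+\tfrac32NP\,\mathrm{tr}E\Big]\Big\}\,d\mathbf u\,dE .$$

By Prékopa's theorem A is convex. Its gradient is the thermally averaged force f̄ ≥ 0. Its Hessian is the diagonal matrix of contact probabilities minus Cov(f)/T, and so lies between 0 and 1.

For two values η and η′ we thus have f̄′ − f̄ = B(η′ − η), with B symmetric and 0 ≤ B ≤ 1. Since B² ≤ B,

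$$|\bar f'-\bar f|^2\le(\bar f'-\bar f)\cdot(\eta'-\eta).\tag{A2}$$

Choose a site i uniformly at random and lower s_i by M. This lowers η by M on its six spokes, so the right side of Eq. (A2) is at most MΣ_spokes f̄_b. Hence

$$\sum_{\rm rim}\bar f'_b\le\sum_{\rm rim}\bar f_b+\Big(6M\sum_{\rm spokes}\bar f_b\Big)^{1/2}.$$

The mean of the right side is at most 6P + 6√(MP).

In the modified packing, Eq. (13) gives

$$\sum_{\rm spokes}g_b\ge6M-Y,\qquad Y=|\Delta s_i|+\sum_{\rm rim}f_b,$$

where Δs_i refers to the unmodified sizes. We have ⟨|Δs_i|⟩ ≤ 12σ_max + √42. The choice of M in Eq. (16) then gives

$$\langle Y\rangle\le\frac{3M}8+\frac{3M}2=\frac{15M}8 .$$

By Markov's inequality, Y ≤ 5M with probability at least 5/8. On that event the gaps on the spokes sum to at least M > 6, and so Σ_spokes ζ(h_b) ≥ 6.

The modified ensemble has density exp(−Mξ_i − M²/2) relative to the original one, and the mean square of this density is e^{M²}. By the Cauchy–Schwarz inequality, Σ_spokes ζ(h_b) ≥ 6 has probability at least (5/8)² e^{−M²} in the original ensemble. Since the mean of this sum is 6m, Eq. (16) follows.

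## References

1. S. Torquato and F. H. Stillinger, Phys. Rev. E **68**, 041113 (2003).
2. A. Donev, F. H. Stillinger and S. Torquato, Phys. Rev. Lett. **95**, 090604 (2005).
3. L. Berthier, P. Chaudhuri, C. Coulais, O. Dauchot and P. Sollich, Phys. Rev. Lett. **106**, 120601 (2011).
4. C. E. Zachary, Y. Jiao and S. Torquato, Phys. Rev. Lett. **106**, 178001 (2011).
5. Y. Wu, P. Olsson and S. Teitel, Phys. Rev. E **92**, 052206 (2015).
6. A. Ikeda and L. Berthier, Phys. Rev. E **92**, 012309 (2015).
7. A. Ikeda, L. Berthier and G. Parisi, Phys. Rev. E **95**, 052125 (2017).
8. M. Ozawa, L. Berthier and D. Coslovich, SciPost Phys. **3**, 027 (2017).
9. J. Zhang, J. Si, N. Xu and H. Tong, arXiv:2607.17549.
10. M. A. Klatt, A. Acuaviva, E. Rozas García and S. Torquato, arXiv:2612.32237.
11. B. P. Tighe, J. E. S. Socolar, D. G. Schaeffer, W. G. Mitchener and M. L. Huber, Phys. Rev. E **72**, 031306 (2005).
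12. N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).
13. M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).
14. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
15. H. Tong, P. Tan and N. Xu, Sci. Rep. **5**, 15378 (2015).
16. P. Charbonneau, E. I. Corwin, L. Fu, G. Tsekenis and M. van der Naald, Phys. Rev. E **99**, 020901 (2019).
17. G. Tsekenis, Europhys. Lett. **135**, 36001 (2021).
18. H. Ikeda, Phys. Rev. Research **2**, 033220 (2020).
19. P. Acharya, S. Sengupta, B. Chakraborty and K. Ramola, Phys. Rev. Lett. **124**, 168004 (2020).
20. M. J. Godfrey and M. A. Moore, Phys. Rev. Lett. **121**, 075503 (2018).
21. S. Atkinson, G. Zhang, A. B. Hopkins and S. Torquato, Phys. Rev. E **94**, 012902 (2016).
22. M. Ajtai, J. Komlós and G. Tusnády, Combinatorica **4**, 259 (1984).
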